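\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title{A note on unions of intersecting families near the middle level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A martingale inequality shows that, for $0<n-2k=o(\sqrt n)$, the least proportion of the $k$-subsets of an $n$-set left uncovered by two intersecting families is asymptotic to $\sqrt{2/\pi}\,(n-2k)/\sqrt n$. This solves asymptotically, in that range, a problem of Erd\H os. A construction of Frankl and F\"uredi is thus asymptotically optimal there; it ceases to be so when $n-2k\sim\lambda\sqrt n$. In the latter regime, with $0<\lambda\le 1$, the Borsuk--Ulam theorem gives the exact order $\lambda^{r-1}$ for $r$ families.
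\end{abstract}

\maketitle

\section{Introduction}

A family $\cA$ of subsets of $[n]=\{1,\dots,n\}$ is said to be
\begin{enumerate}
\item \emph{intersecting} if $S\cap S'\ne\emptyset$ for all $S,S'\in\cA$;
\item \emph{increasing} if it contains every superset of each of its members;
\item a \emph{star} if it consists of the sets containing a given point.
\end{enumerate}
We write $\mu_\ell(\cA)$ for the proportion of the $\ell$-subsets of $[n]$ that belong to $\cA$. Throughout, $k\ge1$ and $d=n-2k\ge1$, and we put
\[
u_r(n,k)=\min\big\{1-\mu_k(\cA_1\cup\dots\cup\cA_r):\ \cA_1,\dots,\cA_r\text{ intersecting}\big\}.
\]
This is the least proportion of vertices whose removal makes the Kneser graph $K(n,k)$ colourable with $r$ colours. The Erd\H os--Ko--Rado theorem gives the value of $u_1$, and Lov\'asz's theorem~\cite{L} says that $u_r(n,k)>0$ exactly when $r\le d+1$.

In 1973 Erd\H os asked for the largest size of a union of $r$ intersecting families of $k$-sets, that is, for $u_r(n,k)$; see~\cite{EL}. Frankl and F\"uredi~\cite{FF} proved that two stars are optimal for $r=2$ and $n>\frac{3+\sqrt5}{2}k$. Ellis and Lifshitz~\cite{EL} proved that $r$ stars are optimal for $d\ge C(r)k^{2/3}$. Kleitman's bound~\cite{K} for nonuniform families implies that stars remain asymptotically optimal as long as $d/\sqrt n\to\infty$.

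Closer to the middle level the answer is different. Split $[n]$ into two halves, and for each half take the sets containing a majority of its points. It is observed in~\cite{FF} that these two families cover almost all $k$-sets when $d=o(\sqrt n)$. The question is then how few sets can stay uncovered. Averaging over the shortest odd cycles of $K(n,k)$ gives only a lower bound of order $d/n$ for $u_2$. To our knowledge the asymptotics have not been determined anywhere in this range, even for $n=2k+1$. That case is also the first nontrivial instance of the problem of finding $u_{d+1}(n,k)$, which arises in the study of random Kneser graphs~\cite{KK} and is discussed in~\cite[Section~2.1.2]{U}.

Our main result (Theorem~\ref{th:main}) is that
\[
u_2(n,k)\sim\sqrt{\frac2\pi}\,\frac{d}{\sqrt n}\qquad\text{whenever } d=o(\sqrt n).
\]
So the construction of Frankl and F\"uredi, with suitable parities, is asymptotically optimal in this whole range. The range cannot be extended: for $d\sim\lambda\sqrt n$ we give a better construction (Proposition~\ref{pr:better}). In that regime we also show that $u_r(n,k)$ has order $\lambda^{r-1}$ for every $r$ and all $\lambda\le1$ (Theorem~\ref{th:r}). We do not determine exact values, the limit of $u_2$ for $d\sim\lambda\sqrt n$, or the order of $u_r$ for $r\ge3$ and bounded $d$.

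The main tool is an isoperimetric inequality for pairs of increasing families (Lemma~\ref{le:iso}). If two such families are nearly complementary on one level, then their densities cannot both grow slowly on passing to the next level. An isoperimetric inequality on a single level, with a nonsharp constant, appears in~\cite{CEK}; here the constant is the whole point. To obtain it we use Bobkov's functional~\cite{B} along a martingale, as was done for Brownian motion by Barthe and Maurey~\cite{BM}.

\section{Main results}

We identify $S\subset[n]$ with the vector $x\in\{-1,1\}^n$ that equals $1$ exactly on $S$. For $V\subset[n]$ put $\Sigma_V(x)=\sum_{i\in V}x_i$, and let $\Sigma=\Sigma_{[n]}$; the $k$-sets are the vectors with $\Sigma(x)=-d$. For nonnegative weights $w_i$, the family $\{x:\sum w_ix_i>0\}$ is intersecting.

We use two standard facts. If $\cA$ is increasing, then $\mu_\ell(\cA)$ is nondecreasing in $\ell$. A maximal intersecting family of subsets of $[n]$ is increasing and contains exactly one set from each complementary pair.

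The minimum $u=u_r(n,k)$ is attained by maximal intersecting families $\cA_1,\dots,\cA_r$. The sets lying in none of them have density at most $u$ on every level $\ell\ge k$, and their complements are precisely the sets lying in all of them. Thus, if $\cW$ is the family of sets that belong to all or to none of the $\cA_i$, then
\begin{equation}\label{eq:W}
\mu_\ell(\cW)\le 2u\qquad (k\le\ell\le n-k).
\end{equation}

Let $\Phi$ be the standard normal distribution function, and let $I=\Phi'\circ\Phi^{-1}$, with $I(0)=I(1)=0$. The function $I$ is continuous and concave on $[0,1]$ and symmetric about $1/2$. It satisfies $I''=-1/I$ on $(0,1)$, and $I(1/2)=1/\sqrt{2\pi}$. The next inequality is proved in Section~\ref{se:proof}.

\begin{Lem}\label{le:iso}
For every $\epsilon>0$ there is a constant $C_\epsilon$ with the following property. Let $0\le\ell<n$, let $\cA,\cB$ be increasing families of subsets of $[n]$, and put
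\[
\delta=\mu_{\ell+1}(\cA)-\mu_\ell(\cA)+\mu_{\ell+1}(\cB)-\mu_\ell(\cB),\qquad
\theta=1-\mu_\ell(\cA\bigtriangleup\cB).
\]
Then
\[
I(\mu_\ell(\cA))\le\frac{1+\epsilon}{4}\sqrt n\,\delta+\epsilon+C_\epsilon(\delta+\theta).
\]
\end{Lem}

\begin{Thm}\label{th:main}
If $n\to\infty$ and $1\le d=o(\sqrt n)$, then
\[
u_2(n,k)=(1+o(1))\sqrt{\frac2\pi}\,\frac d{\sqrt n}.
\]
\end{Thm}

\begin{proof}
For the upper bound we use the construction of~\cite{FF}, with blocks of odd size as in~\cite{U}. Choose disjoint sets $V_1,V_2$ of odd sizes differing by at most $2$, whose union is $[n]$ if $n$ is even and $[n-1]$ if $n$ is odd. Take the families $\{\Sigma_{V_1}>0\}$ and $\{\Sigma_{V_2}>0\}$.

For an uncovered $k$-set, $\Sigma_{V_1}$ and $\Sigma_{V_2}$ are negative odd integers. If $n$ is even, their sum is $-d$, which leaves $d/2$ possible pairs. If $n$ is odd, their sum is $-d-x_n$, which leaves $\frac{d+1}2+\frac{d-1}2=d$ possible triples $(\Sigma_{V_1},\Sigma_{V_2},x_n)$. Each possibility accounts for at most
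\[
\binom{|V_1|}{\lfloor |V_1|/2\rfloor}\binom{|V_2|}{\lfloor |V_2|/2\rfloor}=(1+o(1))\,2^{|V_1|+|V_2|}\frac4{\pi n}
\]
sets. In both cases at most $(1+o(1))2^{n+1}d/(\pi n)$ sets are uncovered. Dividing by $\binom nk\sim 2^n\sqrt{2/(\pi n)}$ gives the upper bound. In particular $u=u_2(n,k)$ tends to $0$.

For the lower bound, let $\cA,\cB$ be maximal intersecting families attaining $u$. We have $\mu_{n-k}(\cA)=1-\mu_k(\cA)$, and so $\mu_k(\cA)\le1/2$; the same holds for $\cB$. Since $\mu_k(\cA)+\mu_k(\cB)\ge1-u$, it follows that
\[
|\mu_\ell(\cA)-1/2|\le u\qquad(k\le\ell\le n-k).
\]
As $\ell$ goes from $k$ to $n-k$, the sum $\mu_\ell(\cA)+\mu_\ell(\cB)$ increases by
\[
2-2\big(\mu_k(\cA)+\mu_k(\cB)\big)\le 2u.
\]
So there is a level $\ell$, with $k\le\ell<n-k$, at which $\delta\le 2u/d$. By~\eqref{eq:W} we also have $\theta\le2u$ there. For fixed $\epsilon$, Lemma~\ref{le:iso} gives
\[
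\frac1{\sqrt{2\pi}}\le\frac{1+\epsilon}2\cdot\frac{u\sqrt n}{d}+\epsilon+o(1).
\]
Letting $n\to\infty$ and then $\epsilon\to0$, we obtain $\liminf u\sqrt n/d\ge\sqrt{2/\pi}$.
\end{proof}

For $d=1$ this reads as follows.

\begin{Cor}
The least number of vertices whose removal makes the odd graph $K(2k+1,k)$ bipartite is $\big(\frac2\pi+o(1)\big)4^k/k$.
\end{Cor}

Suppose now that $d/\sqrt n\to\lambda\in(0,\infty)$, and let $|V|=n/2+O(1)$. By the central limit theorem for the hypergeometric distribution, for a uniformly random $k$-set the variable
\begin{equation}\label{eq:clt}
(2\Sigma_V+d)/\sqrt n
\end{equation}
converges in law to a standard normal variable. The two majority families therefore leave uncovered a proportion tending to $2\Phi(\lambda)-1$. One does better by giving a large weight to a single point.

\begin{Prop}\label{pr:better}
If $d/\sqrt n\to\lambda\in(0,\infty)$, then
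\[
\limsup u_2(n,k)\le\tfrac12\big(\Phi(3\lambda)+\Phi(\lambda)-1\big)<2\Phi(\lambda)-1.
\]
\end{Prop}

\begin{proof}
Split $[n-1]$ into sets $V_1,V_2$ whose sizes differ by at most $1$, and take the intersecting families $\{\Sigma_{V_1}+dx_n>0\}$ and $\{\Sigma_{V_2}>0\}$. A $k$-set satisfies $\Sigma_{V_1}+\Sigma_{V_2}+x_n=-d$. Hence it is uncovered exactly when
\[
x_n=1,\quad -1\le\Sigma_{V_2}\le0,\qquad\text{or}\qquad x_n=-1,\quad 1-2d\le\Sigma_{V_2}\le0.
\]
Each value of $x_n$ has probability tending to $1/2$, and conditioning on it does not change the limit law of~\eqref{eq:clt}. The probability of the first event tends to $0$, and that of the second to $\frac12(\Phi(\lambda)-\Phi(-3\lambda))$.

The strict inequality amounts to $\Phi(3\lambda)-\frac12<3(\Phi(\lambda)-\frac12)$, which holds because $\Phi$ is strictly concave on $[0,\infty)$.
\end{proof}

For more than two families we need a quantitative form of the Borsuk--Ulam theorem on the discrete cube. Let $0<t<1$ and $J\subset[n]$. Given $x\in\{-1,1\}^n$, form a random vector $y$ by replacing with an independent uniform sign every coordinate in $J$ and, independently with probability $t$, each of the other coordinates. Put $T_{t,J}f(x)=\EE[f(y)\mid x]$. The proof of the following lemma is also postponed to Section~\ref{se:proof}.

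\begin{Lem}\label{le:bu}
For every $r\ge1$ and $0<t<1$ there is $N=N(r,t)$ with the following property. For every $n$ and all odd functions $f_1,\dots,f_r:\{-1,1\}^n\to[-1,1]$, there is $J\subset[n]$ with $|J|\le N$ such that, for $x$ uniform,
\[
\PP\big(\max_i|T_{t,J}f_i(x)|\le1/2\big)\ge c_rt^{r/2}.
\]
Here $c_r>0$ depends only on $r$.
\end{Lem}

\begin{Thm}\label{th:r}
For every $r\ge2$ there are constants $c,C>0$, depending only on $r$, such that if $n\to\infty$ and $d/\sqrt n\to\lambda\in(0,1]$, then
\[
c\lambda^{r-1}\le\liminf u_r(n,k)\le\limsup u_r(n,k)\le C\lambda^{r-1}.
\]
\end{Thm}

\begin{proof}
Split $[n]$ into $r$ nearly equal blocks $V_i$ and take the families $\{\Sigma_{V_i}>0\}$. For an uncovered $k$-set the integers $\Sigma_{V_i}$ are nonpositive and have sum $-d$. There are at most $(d+1)^{r-1}$ such $r$-tuples, and each accounts for $O_r(2^nn^{-r/2})$ sets. Since $\binom nk$ has order $2^nn^{-1/2}$ for $d\le2\sqrt n$, the upper bound follows.

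Now let $\cA_1,\dots,\cA_r$ be maximal intersecting families attaining $u=u_r(n,k)$. The functions $f_i=2\cdot\one_{\cA_i}-1$ are odd and increasing. Put $t=4^{-r-2}\lambda^2$ and apply Lemma~\ref{le:bu} to the $r$ functions
\[
f_1,\dots,f_{r-1},\ \sign\Sigma,
\]
where $\sign0=0$. Fix a point $x$ in the event given by the lemma, and let $y$ be the corresponding random vector.

The law of $y$ given $x$ is a product measure, and for $i<r$ each of the events $f_i(y)=1$ and $f_i(y)=-1$ has probability at least $1/4$. By Harris's inequality~\cite{H}, increasing events are positively correlated under a product measure, and so are decreasing events. Therefore
\[
\PP(y\in\cW\mid x)\ge4^{1-r}\,\PP(f_r(y)=1\mid x)+4^{1-r}\,\PP(f_r(y)=-1\mid x)=4^{1-r}.
\]

The conditional variance of $\Sigma(y)$ is at most $2tn+N$. For large $n$ this is at most $s^2$, where $s=2^{-r-1}d$. Each of the events $\Sigma(y)\le0$ and $\Sigma(y)\ge0$ has conditional probability at least $1/4$. By Chebyshev's inequality, the conditional mean of $\Sigma(y)$ then has modulus at most $2s\le d/2$, and consequently
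\[
\PP(|\Sigma(y)|>d\mid x)\le\frac{s^2}{(d/2)^2}=4^{-r}.
\]

When $x$ is uniform, so is $y$. Combining the last two estimates with~\eqref{eq:W}, we get
\[
3\cdot4^{-r}c_rt^{r/2}\le\PP\big(y\in\cW,\ |\Sigma(y)|\le d\big)\le2u\,\PP(|\Sigma(y)|\le d).
\]
The last probability tends to $2\Phi(\lambda)-1\le\lambda$. The left side is $\lambda^r$ times a positive constant depending only on $r$, and the lower bound follows.
\end{proof}

\section{The technical lemmas}\label{se:proof}

Let $n,\ell,\cA,\cB,\delta,\theta$ be as in Lemma~\ref{le:iso}. Take a uniformly random $\ell$-subset $X$ of $[n]$ and, independently, a uniformly random ordering $\pi_1,\dots,\pi_n$ of $[n]$. Let $Y$ be obtained by adding to $X$ the last element, in this ordering, that is not in $X$. Then $Y$ is a uniformly random $(\ell+1)$-set.

For $0\le t\le n$, let $\fF_t$ be the $\sigma$-algebra generated by $\pi_1,\dots,\pi_t$ and $X\cap\{\pi_1,\dots,\pi_t\}$. We write $\EE_t$ and $\PP_t$ for conditioning on $\fF_t$, and define martingales
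\begin{align*}
a_t&=\PP_t(X\in\cA),& \alpha_t&=\PP_t(X\notin\cA,\ Y\in\cA),\\
b_t&=\PP_t(X\in\cB),& \beta_t&=\PP_t(X\notin\cB,\ Y\in\cB),\\
g_t&=a_t+b_t-1,& s_t&=\alpha_t+\beta_t.
\end{align*}
Since the families are increasing, $s_0=\delta$. For $t<n$ put
\[
v_t=\EE_t\big[(\alpha_{t+1}-\alpha_t)^2+(\beta_{t+1}-\beta_t)^2+(g_{t+1}-g_t)^2\big].
\]
The variables $\alpha_n$ and $\beta_n$ are indicators, and $g_n^2$ is the indicator of $X\notin\cA\bigtriangleup\cB$. By orthogonality of martingale differences,
\begin{equation}\label{eq:v}
\sum_{t=0}^{n-1}\EE v_t\le\EE(\alpha_n^2+\beta_n^2+g_n^2)=\delta+\theta.
\end{equation}

The first step is to bound the increments of $a_t$ in terms of $s_t$.

\begin{Lem}\label{le:step}
Let $t<n$ and $h=a_{t+1}-a_t$. On the event $0<a_t<1$ we have
\[
(\EE_th^2)^{1/2}\le\frac{s_t}4+\sqrt{3v_t}\qquad\text{and}\qquad
\EE_t\big[h^2\one_{|h|>2s_t}\big]\le12v_t.
\]
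\end{Lem}

\begin{proof}
Fix an atom of $\fF_t$ on which $0<a_t<1$. Put
\[
R=[n]\setminus\{\pi_1,\dots,\pi_t\},\qquad S=X\setminus R,\qquad q=\ell-|S|,\qquad p=q/|R|.
\]
On this atom $X\cap R$ is a uniform $q$-subset of $R$, and $\pi_{t+1}$ is an independent uniform element of $R$. Since $X$ is not yet determined, $0<p<1$.

For $i\in R$, let $a^{i,1}$ be the value of $a_{t+1}$ when $\pi_{t+1}=i\in X$, and let $a^{i,0}$ be its value when $\pi_{t+1}=i\notin X$. We use the same notation for the other martingales, and write $\avg$ for the average over $i\in R$.

Put $z_i=a^{i,1}-a^{i,0}$. For each $i$ we have $a_t=pa^{i,1}+(1-p)a^{i,0}$. So, given $\pi_{t+1}=i$, the increment $h$ equals $(1-p)z_i$ with probability $p$ and $-pz_i$ otherwise. Hence
\[
\EE_th^2=p(1-p)\avg z_i^2,
\]
and the analogous identity holds for $g$. Moreover, $p(1-p)z_i$ is the conditional covariance of $\one_{X\in\cA}$ and $\one_{i\in X}$. Since $\sum_{i\in R}\one_{i\in X}=q$ is constant, $\avg z_i=0$.

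Let $Z$ be a uniform $q$-subset of $R\setminus\{i\}$. Given $\pi_{t+1}=i\notin X$, the set $X$ is distributed as $S\cup Z$. Given $\pi_{t+1}=i\in X$, the element added to form $Y$ is uniform in the nonempty set $R\setminus X$, so $Y$ is distributed as $S\cup\{i\}\cup Z$. As $\cA$ is increasing,
\[
a^{i,0}=\PP(S\cup Z\in\cA)\le\PP(S\cup\{i\}\cup Z\in\cA)=a^{i,1}+\alpha^{i,1}.
\]
Thus $z_i\ge-\alpha^{i,1}$. In the same way $b^{i,1}-b^{i,0}\ge-\beta^{i,1}$, that is, $z_i\le\beta^{i,1}+g^{i,1}-g^{i,0}$. Setting
\[
e_i=|\alpha^{i,1}-\alpha_t|+|\beta^{i,1}-\beta_t|+|g^{i,1}-g^{i,0}|,
\]
we obtain
\begin{equation}\label{eq:z}
-\alpha_t-e_i\le z_i\le\beta_t+e_i.
\end{equation}
We have $p\avg(\alpha^{i,1}-\alpha_t)^2\le\EE_t(\alpha_{t+1}-\alpha_t)^2$, and likewise for $\beta$. Together with the identity for $g$, this gives
\begin{equation}\label{eq:e}
p(1-p)\avg e_i^2\le3v_t.
\end{equation}

Since $\avg z_i=0$, it follows from~\eqref{eq:z} that
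\[
\avg z_i^2\le\avg\Big(z_i-\frac{\beta_t-\alpha_t}2\Big)^2\le\avg\Big(\frac{s_t}2+e_i\Big)^2.
\]
Minkowski's inequality, \eqref{eq:e} and $p(1-p)\le1/4$ now give the first assertion.

If $\pi_{t+1}=i$ and $|h|>2s_t$, then $|z_i|>2s_t$. Since $|z_i|\le s_t+e_i$ by~\eqref{eq:z}, this forces $|z_i|\le2e_i$. Hence $\EE_t[h^2\one_{|h|>2s_t}]\le4p(1-p)\avg e_i^2\le12v_t$.
\end{proof}

\begin{Lem}\label{le:taylor}
Let $\epsilon>0$ and $0<\eta<1/2$. There are $\gamma,M>0$ such that, for every $a\in[\eta,1-\eta]$ and every random variable $h$ with $\EE h=0$ and $0\le a+h\le1$,
\[
I(a)^2-\big(\EE I(a+h)\big)^2\le(1+\epsilon)\EE h^2+M\,\EE\big[h^2\one_{|h|>\gamma}\big].
\]
\end{Lem}

\begin{proof}
Choose $\gamma<\eta$ so small that $I(a)\le(1+\epsilon)I(a')$ whenever $a\in[\eta,1-\eta]$ and $|a'-a|\le\gamma$. We claim that, for $M$ large enough,
\[
I(a+h)\ge I(a)+I'(a)h-\frac{h^2}{2I(a)}\big(1+\epsilon+M\one_{|h|>\gamma}\big).
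\]
For $|h|\le\gamma$ this is Taylor's formula, because $I''=-1/I$. For $|h|>\gamma$ the right side is negative once $M$ is large, because $I$ and $I'$ are bounded on $[\eta,1-\eta]$. Take expectations and use the inequality $\xi^2-\zeta^2\le2\xi(\xi-\zeta)$ with $\xi=I(a)$ and $\zeta=\EE I(a+h)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:iso}]
Choose $\eta\in(0,1/2)$ with $I(\eta)\le\epsilon$, and take $\gamma,M$ from Lemma~\ref{le:taylor}. Let $T$ be the first time $t$ at which $a_t\notin[\eta,1-\eta]$ or $s_t>\gamma/2$. Since $a_n\in\{0,1\}$, we have $T\le n$.

Put $\kappa=(1+\epsilon)/4$. On the event $t<T$, Lemmas~\ref{le:step} and~\ref{le:taylor} give
\begin{align*}
I(a_t)^2-\big(\EE_tI(a_{t+1})\big)^2
&\le(1+\epsilon)\Big(\frac{s_t}4+\sqrt{3v_t}\Big)^2+12Mv_t\\
&\le\kappa^2s_t^2+M'v_t,
\end{align*}
where $M'=3(1+\epsilon)(1+\epsilon^{-1})+12M$. Consider Bobkov's functional
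\[
\Psi_t=\sqrt{I(a_t)^2+\kappa^2\,t\,s_t^2}.
\]
The Euclidean norm is convex and $s_t$ is a martingale. So, on $t<T$,
\[
(\EE_t\Psi_{t+1})^2\ge\big(\EE_tI(a_{t+1})\big)^2+\kappa^2(t+1)s_t^2\ge\Psi_t^2-M'v_t.
\]
On this event $\Psi_t\ge I(\eta)$, and therefore $\Psi_t-\EE_t\Psi_{t+1}\le M'v_t/I(\eta)$. Summing up to time $T$ and using~\eqref{eq:v}, we find
\[
I(\mu_\ell(\cA))=\Psi_0\le\EE\Psi_T+\frac{M'}{I(\eta)}(\delta+\theta).
\]

At time $T$, either $I(a_T)\le\epsilon$ or $s_T>\gamma/2$. Since $I\le1$, in both cases
\[
\Psi_T\le I(a_T)+\kappa\sqrt n\,s_T\le\epsilon+\frac{2s_T}\gamma+\kappa\sqrt n\,s_T.
\]
By optional stopping, $\EE s_T=\delta$. The lemma follows, with $C_\epsilon=M'/I(\eta)+2/\gamma$.
\end{proof}

We turn to Lemma~\ref{le:bu}, and begin with its Gaussian counterpart. This is a rough version, for odd maps, of Gromov's waist inequality~\cite{G}. We prove it by the familiar device of applying the Borsuk--Ulam theorem on a random sphere. From now on $z$ denotes a standard Gaussian vector in $\RR^n$.

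\begin{Lem}\label{le:gauss}
Let $L\ge1$, and let $H=(H_1,\dots,H_r):\RR^n\to\RR^r$ be an odd $C^1$ map with $\|\nabla H_i\|_2\le L$ everywhere, for all $i$. Then
\[
\PP\big(\|H(z)\|_\infty\le1/4\big)\ge c'_rL^{-r},
\]
where $c'_r>0$ depends only on $r$.
\end{Lem}

\begin{proof}
Fix a smooth function $\chi:\RR^r\to[0,1]$ supported in $[-1/4,1/4]^r$, with $\chi(0)=1$. Let $G$ be an $n\times(r+1)$ matrix with independent standard Gaussian entries, and define $F(\omega)=\chi(H(G\omega))$ for $\omega$ in the unit sphere $S^r\subset\RR^{r+1}$.

By the Borsuk--Ulam theorem, the odd map $\omega\mapsto H(G\omega)$ from $S^r$ to $\RR^r$ has a zero, and there $F=1$. Apply Morrey's inequality, with exponent $r+1$, on the cap of radius $1/L$ about that point. It gives
\begin{equation}\label{eq:morrey}
1\le C_rL^r\int_{S^r}\big(|F|^{r+1}+L^{-r-1}\|\nabla F\|_2^{r+1}\big)\,d\omega.
\end{equation}

Fix $\omega$ and an orthonormal basis $w_1,\dots,w_r$ of $\omega^\perp$. The vectors $G\omega,Gw_1,\dots,Gw_r$ are independent standard Gaussian vectors. The derivative of $F$ at $\omega$ in the direction $w_j$ is $\langle\nabla(\chi\circ H)(G\omega),Gw_j\rangle$. Given $G\omega$, this is a centred Gaussian variable with standard deviation $O_r(L)$. Both it and $F(\omega)$ vanish unless $\|H(G\omega)\|_\infty\le1/4$. The expectation of the integrand in~\eqref{eq:morrey} is therefore $O_r\big(\PP(\|H(z)\|_\infty\le1/4)\big)$, and taking expectations in~\eqref{eq:morrey} finishes the proof.
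\end{proof}

To return to the cube we use the invariance principle of Mossel, O'Donnell and Oleszkiewicz~\cite{MOO}, in its vector-valued form~\cite{IM}. For a real multilinear polynomial $P(x)=\sum_Sp_Sx^S$, where $x^S=\prod_{j\in S}x_j$, the \emph{influence} of the variable $j$ is $\sum_{S\ni j}p_S^2$. The statement we need is the following.

\begin{quote}
Given integers $r,D$, a Lipschitz function $\psi:\RR^r\to\RR$ and $\epsilon>0$, there is $\tau>0$ with this property. Let $n$ be arbitrary, and let $P_1,\dots,P_r$ be multilinear polynomials in $n$ variables of degree at most $D$, each having $\sum_Sp_S^2\le1$ and all influences at most $\tau$. Then, for $P=(P_1,\dots,P_r)$ and $x$ uniform in $\{-1,1\}^n$,
\[
|\EE\psi(P(x))-\EE\psi(P(z))|\le\epsilon.
\]
\end{quote}

\begin{proof}[Proof of Lemma~\ref{le:bu}]
Put $\rho=\sqrt{1-t}$ and $\epsilon=c'_rt^{r/2}/(24r+2)$, and choose $D$ with $\rho^D\le\epsilon$. Take $\tau$ for which the invariance principle holds, with these $D$ and $\epsilon$, for the function $\dist(\cdot,[-1,1])$ on $\RR$ and for the function
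\[
\psi(\xi)=\max\big\{0,\min\{1,2-4\|\xi\|_\infty\}\big\}\qquad(\xi\in\RR^r).
\]

Write $f_i=\sum_S\hat f_i(S)x^S$; only sets $S$ of odd size occur. Let $J$ be the set of those $j$ for which
\[
\sum_{S\ni j,\ |S|\le D}\hat f_i(S)^2>\tau\qquad\text{for some }i.
\]
By Parseval's identity $|J|\le rD/\tau$, a bound that depends only on $r$ and $t$. Define odd polynomials
\[
Q_i=\sum_{\substack{S\cap J=\emptyset\\ |S|\le D}}\rho^{|S|}\hat f_i(S)x^S,\qquad
P_i=\sum_{\substack{S\cap J=\emptyset\\ |S|\le D}}\rho^{2|S|}\hat f_i(S)x^S.
\]
They satisfy the hypotheses of the invariance principle. Without the restriction $|S|\le D$, the two sums would equal $T_{1-\rho,J}f_i$, which takes values in $[-1,1]$, and $h_i:=T_{t,J}f_i$. In each case the omitted part has $L^2$ norm at most $\epsilon$. Thus
\[
\EE|h_i(x)-P_i(x)|\le\epsilon,\qquad\EE\dist(Q_i(x),[-1,1])\le\epsilon.
\]

Let $\phi_i=\max\{-1,\min\{1,Q_i\}\}$, an odd function on $\RR^n$. By the invariance principle, $\EE|Q_i(z)-\phi_i(z)|\le2\epsilon$. Consider the Ornstein--Uhlenbeck operator
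\[
U\phi(\xi)=\EE\,\phi(\rho\xi+\sqrt t\,z),
\]
and put $H_i=U\phi_i$. The operator $U$ is a contraction on $L^1$ of the Gaussian measure, and $UQ_i=P_i$. Hence $\EE|P_i(z)-H_i(z)|\le2\epsilon$.

Each $H_i$ is odd and smooth, and
\[
\nabla H_i(\xi)=\rho t^{-1/2}\,\EE\big[\phi_i(\rho\xi+\sqrt t\,z)\,z\big]
\]
has Euclidean norm at most $t^{-1/2}$. Lemma~\ref{le:gauss} therefore gives $\EE\psi(H(z))\ge c'_rt^{r/2}$.

The function $\psi$ is $4$-Lipschitz for the norm $\|\cdot\|_\infty$. Passing from $H(z)$ to $P(z)$, then to $P(x)$, and then to $h(x)=(h_1(x),\dots,h_r(x))$, we obtain
\[
\PP\big(\|h(x)\|_\infty\le1/2\big)\ge\EE\psi(h(x))\ge c'_rt^{r/2}-(8r+1+4r)\epsilon=\tfrac12c'_rt^{r/2}.
\]
This is the assertion, with $c_r=c'_r/2$.
\end{proof}

\end{document}
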